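\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\dH}{\mathrm{d}^{\mathcal{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Coupled Beltrami fields and Einstein--Weyl spaces]
{Coupled Beltrami fields and four-dimensional Einstein--Weyl spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
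\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We extend the Beltrami fields ansatz of Pantilie and Wood to a construction of
four-dimensional Einstein--Weyl spaces which are neither self-dual nor
anti-self-dual. We then classify the submersive harmonic morphisms from
four-dimensional Einstein--Weyl spaces to arbitrary three-dimensional Weyl
spaces. There are four types: three known ones and the new construction.}
\end{quote}

\section*{Introduction}

In \cite{PW}, R.~Pantilie and J.C.~Wood showed that the metric
\[
\rho^2h+\rho^{-2}(\rho\,\dif\rho+A)^2,
\]
where $A$ is a one-form on an open set of the unit sphere $(S^3,h)$, is Einstein
precisely when $A$ is a Beltrami field, $\dif A+2*A=0$, for one of the two
orientations. Building on \cite{Bry,Pan}, they also characterised this ansatz. A
harmonic morphism from an Einstein four-manifold to a Riemannian three-manifold
comes from a Killing field (as in the Gibbons--Hawking ansatz \cite{GH}), from a
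warped product, or from a Beltrami field.

Two developments place these results in Weyl geometry. D.M.J.~Calderbank
\cite{Cal} constructed self-dual Einstein metrics and hypercomplex structures
fibred over three-dimensional Einstein--Weyl spaces. E.~Loubeau and R.~Pantilie
\cite{LP} introduced harmonic morphisms between Weyl spaces, and described those
from dimension four to dimension three when \emph{both} spaces are
Einstein--Weyl; such maps are twistorial. Thus the classification was known when
both connections are Levi-Civita connections, and when the codomain is
Einstein--Weyl. We know of no result which goes beyond these two cases.

Here we remove both restrictions, and a new type of solution appears. It is
built from \emph{two} Beltrami fields, coupled to each other through a gauge
field, on a three-manifold whose Ricci tensor is determined by their product.
When one of the two fields vanishes, the three-manifold has constant curvature,
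and this case includes the ansatz of \cite{PW}. When neither vanishes, we get
Einstein--Weyl structures which are not self-dual for either orientation, and
whose connection is not, even locally, that of an Einstein metric in the
conformal class.

Section 1 contains the construction (Theorem \ref{thm:construction}) and the
classification (Theorem \ref{thm:charact}); these extend Theorems 1.3 and 1.5 of
\cite{PW}, respectively. The classification also gives more than \cite{PW} for
Einstein metrics, since the principal connection assumed there may now be any
affine connection (Corollary \ref{cor:Einstein}). Section 2 collects what we
need on harmonic morphisms. The proofs are in Section 3. Their main step is to
show that, along each fibre, all the unknowns are rational functions of a
natural coordinate, and then to exclude their poles; it does not use the earlier
classifications. In Section 4 we solve the coupled equations locally, with
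arbitrary real-analytic data on a surface, and give global solutions on $S^3$.

\section{The construction}

All manifolds are smooth, connected and orientable, and all metrics are positive
definite. We omit pull-backs from the notation, and write
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

A metric $g$ and a one-form $\gamma$ define a \emph{Weyl structure} $(c,D)$,
where $c$ is the conformal class of $g$ and
\[
D_XY=\nabla^g_XY+\gamma(X)Y+\gamma(Y)X-g(X,Y)\gamma^\sharp .
\]
The pair $(e^{2f}g,\gamma-\dif f)$ defines the same structure. Hence $D$ is
locally the Levi-Civita connection of a metric in $c$ if and only if the
\emph{Faraday form} $\dif\gamma$ is zero. Let $r^D$ be the symmetric part of the
Ricci tensor of $D$. The structure is \emph{Einstein--Weyl} if $r^D=\Lambda g$
for some function $\Lambda$, and it is then \emph{scalar-flat} if $\Lambda=0$.

We begin with two known constructions. The first is Calderbank's explicit form
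\cite[Theorem X]{Cal} of a twistor construction of N.J.~Hitchin and C.R.~LeBrun
\cite{Hit,LeB}.

\begin{thm} \label{thm:HL}
Let $(h,a)$ be an Einstein--Weyl structure on $N^3$, with $r^{D^N}=\psi h$, and
let $w=t^2-\frac12\psi$. On the subset of $\R\times N$ where $w\neq0$, the metric
\begin{equation} \label{e:HL}
|w|\,h+|w|^{-1}\bigl(\dif t-ta+\tfrac12*\dif a\bigr)^2
\end{equation}
is Einstein with non-zero scalar curvature, and self-dual for a suitable
orientation.
\end{thm}

The second gives the Weyl structures of the hypercomplex manifolds which are
fibred over the spaces of P.~Gauduchon and K.P.~Tod (see \cite{GT,Cal,LP}; as
stated, it is also immediate from Proposition \ref{prop:Ricci} below).

\begin{thm} \label{thm:GT}
Let $(h,a)$ be a Weyl structure and $k$ a function on $N^3$ such that
\begin{equation} \label{e:GT}
r^{D^N}=2k^2h,\qquad 2(\dif k-ka)=-*\dif a .
\end{equation}
Let $M^4\to N^3$ be a submersion, $U$ a vector field tangent to its fibres, and
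$\xi$ a one-form on $M$ with $\xi(U)=1$. Suppose that $\dif\xi+a\wedge\xi$ is
self-dual for the metric $g=h+\xi^2$ and the orientation $\xi\wedge\vol_h$. Then
$g$ and $\gamma=k\xi+\frac12(a+\iota_U\dif\xi)$ define a scalar-flat
Einstein--Weyl structure.
\end{thm}

The new construction rests on the following \emph{coupled Beltrami fields
equations} for a metric $h$ and one-forms $A,B,C$ on an oriented three-manifold,
in which $k$ is a real constant:
\begin{gather}
\begin{gathered}
\dif A+2B\wedge A+2*A=0,\qquad \dif C-2B\wedge C+2*C=0,\\
\dif B=4A\wedge C,
\end{gathered} \label{e:Bel}\\
\Ric_h=2k^2h-8\,A\odot C. \label{e:Ric}
\end{gather}
Solutions are given in Section 4.

\begin{thm} \label{thm:construction}
Let $(N^3,h)$ be a Riemannian manifold, $A,B,C$ one-forms on $N$, and $k\in\R$.
Define a Weyl structure on $(0,\infty)\times N$ by
\begin{equation} \label{e:construction}
\begin{gathered}
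g=h+\xi^2,\qquad \gamma=k\xi-\rho^{-2}A+\rho^2C,\\
\text{where}\quad \xi=\rho^{-1}\dif\rho+\rho^{-2}A+B+\rho^2C
\qquad(\rho\in(0,\infty)).
\end{gathered}
\end{equation}

{\rm (a)} If \eqref{e:Bel} and \eqref{e:Ric} hold, then $(g,\gamma)$ is
Einstein--Weyl and scalar-flat.

{\rm (b)} Conversely, suppose that $(g,\gamma)$ is Einstein--Weyl, and that
either $h(A,C)\not\equiv0$, or $C\equiv0$ and $A\not\equiv0$. Then \eqref{e:Bel}
and \eqref{e:Ric} hold for one of the orientations of $N$.

{\rm (c)} If \eqref{e:Bel} and \eqref{e:Ric} hold with $A\not\equiv0$ and
$C\not\equiv0$, then $\dif\gamma\not\equiv0$ and $g$ is neither self-dual nor
anti-self-dual.
\end{thm}

\begin{rem}
1) Take $B=C=0$ and $k=1$. Then $\gamma=\dif\log\rho$, so $D$ is the Levi-Civita
connection of $\rho^2g=\rho^2h+\rho^{-2}(\rho\,\dif\rho+A)^2$. The equations say
that $h$ has constant curvature $1$ and $\dif A+2*A=0$. So (a) and (b) contain
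the equivalence of \cite[Theorem 1.3]{PW}.

2) One can view $(A,B,C)$ as an $\mathrm{SL}(2,\R)$-connection acting
projectively on $\rho^2$. Conformal structures of this shape are among the
projective conformal submersions of \cite{Cal}. However, the monopole equation
imposed there to obtain self-duality corresponds to the opposite sign of $*C$ in
\eqref{e:Bel}. The term $A\odot C$ in \eqref{e:Ric} is analogous to the source
term obtained when the vacuum equations are reduced by a Killing field
\cite{Ger}.

3) The equations involve only $k^2$. Hence, for $k\neq0$, the conformal class of
$g$ carries two different Einstein--Weyl connections.
\end{rem}

In all three constructions the projection onto $N$ is a harmonic morphism (see
Section 2). So is the local quotient of any four-dimensional Weyl space by a
nowhere zero infinitesimal automorphism. Our second result is that, for
Einstein--Weyl domains, the list is complete.

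\begin{thm} \label{thm:charact}
Let $\varphi:(M^4,c_M,D^M)\to(N^3,c_N,D^N)$ be a submersive harmonic morphism
from an Einstein--Weyl space to an arbitrary Weyl space. Then one of the
following assertions holds, the same one near every point of $M$:

{\rm (i)} the fibres of $\varphi$ are tangent to a nowhere zero vector field
whose flow preserves $c_M$ and $D^M$;

{\rm (ii)} $\varphi$ is given by Theorem \ref{thm:HL}, and $D^M$ is the
Levi-Civita connection of \eqref{e:HL};

{\rm (iii)} $\varphi$ is given by Theorem \ref{thm:GT};

{\rm (iv)} $\varphi$ is given by Theorem \ref{thm:construction}, for a solution
of \eqref{e:Bel} and \eqref{e:Ric} with $A\not\equiv0$ and $C\not\equiv0$, and
$D^N$ is the Levi-Civita connection of $h$.
\end{thm}

In cases (ii) and (iii) the codomain is Einstein--Weyl, which is the situation
treated in \cite{LP}. For Einstein metrics we obtain the following.

\begin{cor} \label{cor:Einstein}
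Let $\varphi$ be a submersive harmonic morphism from an Einstein manifold
$(M^4,g_0)$ to a three-dimensional Weyl space. Equivalently, suppose that,
locally,
\begin{equation} \label{e:affine}
g_0=u\,h+u^{-1}(\dif t-ta+A)^2,
\end{equation}
where $h,a,A$ are defined on $N^3$ and $u$ is any positive function on $M^4$.
Then, locally, one of the following assertions holds:

{\rm (i)} the fibres are tangent to a nowhere zero homothetic (possibly Killing)
vector field;

{\rm (ii)} $g_0$ is a constant multiple of a metric of Theorem \ref{thm:HL};

{\rm (iii)} $u=2kt+u_0$, where $k$ and $u_0$ are functions on $N$ satisfying
\eqref{e:GT} and
\begin{equation} \label{e:affmono}
\dif A-a\wedge A=*(\dif u_0-2u_0a-2kA).
\end{equation}
\end{cor}

Equation \eqref{e:affmono} is an affine monopole equation in the sense of
\cite{Cal}. The ansatz classified in \cite[Theorem 1.5]{PW} is \eqref{e:affine}
with $a=0$; see Remark \ref{rem:PW}.

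\section{Harmonic morphisms between Weyl spaces}

\begin{defn}[\cite{LP}]
A function $f$ on a Weyl space is \emph{harmonic} if $D\dif f$ is trace-free. A
map between Weyl spaces is a \emph{harmonic morphism} if the pull-back of every
locally defined harmonic function is harmonic.
\end{defn}

Let $\varphi:M^4\to N^3$ be a horizontally conformal submersion between Weyl
spaces. Orient $N$ and the fibres, and represent the structure of $N$ by
$(h,a)$. That of $M$ then has a unique representative of the form
\begin{equation} \label{e:gauge}
g=h+\xi^2,\qquad \gamma=q+k\xi ,
\end{equation}
where $\xi$ is dual to the positive unit vertical field $U$, $k$ is a function on
$M$, and the one-form $q$ is \emph{horizontal}, that is, $q(U)=0$. We use $h$ to
identify horizontal one-forms with sections of $\Hor=\ker\xi$, and to define
$\ip{\cdot}{\cdot}$, $\times$ and $*$ on them. Define horizontal one-forms $b$
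and $\omega$ by
\begin{equation} \label{e:dxi}
\dif\xi=\xi\wedge b+*\omega .
\end{equation}
The Fuglede--Ishihara theorem and the fundamental equation for Weyl spaces
\cite[\S\S1--2]{LP} give the following criterion.

\begin{thm} \label{thm:LP}
A submersion $M^4\to N^3$ between Weyl spaces is a harmonic morphism if and only
if it is horizontally conformal and $2q-b=a$.
\end{thm}

(For a function $f$ on $N$, the two Weyl Laplacians are
$\Delta_hf+\ip{2q-b}{\dif f}$ and $\Delta_hf+\ip{a}{\dif f}$.) From now on
$\varphi$ is a submersive harmonic morphism. We put $p=b-a$, so that
\[
b=a+p,\qquad q=a+\tfrac12p .
\]
If $h$ is replaced by $e^{2f}h$, then $\xi,k,a$ become
$e^f\xi$, $e^{-f}k$, $a-\dif f$, while $p$ and $\omega$ do not change. Reversing
the orientation of $N$ changes the sign of $\omega$.

For a function $f$ on $M$ write $\dif f=\dH f+f'\xi$, where $f'=U(f)$. Let
$\eta=\sum\eta_ie^i$ be a horizontal one-form, where $\{e^i\}$ is a local coframe
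on $N$. Set
\[
\eta'=\sum\eta_i'\,e^i,\qquad
\nabla\eta=\sum\bigl(\dH\eta_i\otimes e^i+\eta_i\nabla^he^i\bigr),
\]
and define $\dv\eta$ and $\curl\eta$ from $\nabla\eta$ in the usual way. Thus
$\dif\eta=*\curl\eta+\xi\wedge\eta'$. We call $f$ or $\eta$ \emph{basic} if
$f'=0$ or $\eta'=0$. We shall use the abbreviations
\begin{equation} \label{e:abbrev}
\begin{gathered}
\delta\eta=\dv\eta+\ip{a}{\eta},\qquad F=*\dif a,\qquad K=2(\dH k-ka),\\
\ell=2k',\qquad \chi=\delta p+|\omega|^2,\qquad P=p+\omega,\qquad Q=p-\omega .
\end{gathered}
\end{equation}
Separating the components of $\dif^2f=0$ and of $\dif^2\xi=0$, we find
\begin{gather}
\curl\dH f=-f'\omega,\qquad (\dH f)'=\dH f'-f'(a+p), \label{e:comm}\\
\curl p=\omega'-F,\qquad \delta\omega=-\ip{p}{\omega}. \label{e:Bianchi}
\end{gather}
Hence the Faraday form of $M$ is given by
\begin{equation} \label{e:Faraday}
2\,\dif\gamma=*(F+\omega'+2k\omega)+\xi\wedge(p'+2kp-K).
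\end{equation}

The next lemma adapts to Weyl spaces an argument used for Einstein manifolds in
\cite[Proposition 1.4]{PW2}.

\begin{lem} \label{lem:analytic}
If $M$ is Einstein--Weyl, then it has a real-analytic structure such that, near
each point and for a suitable choice of $h$, the tensors
$g,\xi,\gamma,a,k,p,\omega$ are analytic.
\end{lem}

\begin{proof}
In dimension $n$ we have
\begin{equation} \label{e:rD}
r^D=\Ric_g-(n-2)(\sym\nabla^g\gamma-\gamma\otimes\gamma)
-\bigl(\dv_g\gamma+(n-2)|\gamma|^2\bigr)g .
\end{equation}
For $n=4$ and $r^D=\Lambda g$, the contracted Bianchi identity becomes (see
\cite{CalF})
\begin{equation} \label{e:Proca}
\dif^*\dif\gamma=2\Lambda\gamma-\dif\Lambda .
\end{equation}
Locally, the linear elliptic equation $\dif^*(\dif f-2f\gamma)=0$ has a positive
solution. On replacing $g$ by $fg$ we get $\dif^*\gamma=0$, and then
\begin{gather*}
\Ric_g=2\sym\nabla^g\gamma-2\gamma\otimes\gamma+(\Lambda+2|\gamma|^2)g,\\
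(\dif^*\dif+\dif\dif^*)\gamma=2\Lambda\gamma-\dif\Lambda,\qquad
\dif^*\dif\Lambda=2\,\dif^*(\Lambda\gamma).
\end{gather*}
In $g$-harmonic coordinates this is an analytic second order system for
$(g,\gamma,\Lambda)$. Its symbol is triangular, with non-zero multiples of the
symbol of the Laplacian on the diagonal. It is therefore elliptic, and its smooth
solutions are analytic \cite{Mor}. Consequently $D^M$-harmonic functions are
analytic in these charts. Since such functions provide local coordinates, the
charts are analytically compatible.

Now use $D^N$-harmonic local coordinates on $N$. Their pull-backs are harmonic,
so $\varphi$ is analytic. Pushing $g^{-1}$ forward along a local analytic section
of $\varphi$ gives the inverse of an analytic metric $h\in c_N$. For this $h$ the
data in \eqref{e:gauge} and \eqref{e:dxi} are analytic, and so is $a=2q-b$.
\end{proof}

\section{Characterisation of the construction and some consequences}

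\begin{prop} \label{prop:Ricci}
The Weyl space $M$ is Einstein--Weyl if and only if
\begin{gather}
\curl\omega=p\times\omega+p'+K, \label{e:E1}\\
r^{D^N}=\tfrac12\,P\odot Q+\psi h,\qquad\text{where}\quad\psi=2k^2+\chi-\ell .
\label{e:E2}
\end{gather}
In that case $r^{D^M}=\frac12(\chi-3\ell)\,g$.
\end{prop}

\begin{proof}
(Compare \cite{PW,LP} for the trace-free part of \eqref{e:E2}.) Let $X,Y$ be
horizontal lifts of vector fields on $N$. By \eqref{e:dxi},
\begin{gather*}
\nabla^g_XY=\nabla^h_XY-\tfrac12\ip{\omega}{X\times Y}U,\qquad
\nabla^g_XU=\tfrac12\,\omega\times X,\\
\nabla^g_UX=\tfrac12\,\omega\times X-b(X)U,\qquad \nabla^g_UU=b .
\end{gather*}
O'Neill's formulae \cite[9.36]{Bes} for the Riemannian submersion
$(M,g)\to(N,h)$ read
\begin{align*}
\Ric_g(U,U)&=\dv b-|b|^2+\tfrac12|\omega|^2,\\
\Ric_g(U,\cdot)|_\Hor&=\tfrac12\curl\omega-b\times\omega,\\
\Ric_g|_{\Hor\otimes\Hor}&=\Ric_h+\sym\nabla b-b\otimes b
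+\tfrac12\,\omega\otimes\omega-\tfrac12|\omega|^2h .
\end{align*}
The corresponding components of $2\sym\nabla^g\gamma$ are
\[
\ell-2\ip{q}{b},\qquad \dH k+q'-q\times\omega+kb,\qquad 2\sym\nabla q .
\]
By \eqref{e:rD}, $M$ is Einstein--Weyl if and only if
$E=\Ric_g-2\sym\nabla^g\gamma+2\gamma\otimes\gamma$ is proportional to $g$.
Substitute $b=a+p$ and $q=a+\frac12p$, and use $a'=0$ and \eqref{e:rD} on $N$.
This gives
\begin{align*}
E(U,U)&=\delta a-\tfrac12|\omega|^2+2k^2+\chi-\ell,\\
E(U,\cdot)|_\Hor&=\tfrac12(\curl\omega-p\times\omega-p'-K),\\
E|_{\Hor\otimes\Hor}&=r^{D^N}-\tfrac12\,P\odot Q
+\bigl(\delta a-\tfrac12|\omega|^2\bigr)h ,
\end{align*}
and the equivalence follows. Finally $\dv_g\gamma=\dv q+k'-\ip{q}{b}$, so
$\Lambda=E(U,U)-\dv_g\gamma-2|\gamma|^2=\frac12(\chi-3\ell)$.
\end{proof}

The following proposition is the main step in the classification.

\begin{prop} \label{prop:key}
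Suppose that $M$ is Einstein--Weyl, and that $P\not\equiv0$ and $Q\not\equiv0$.
Then one of the following assertions holds on the whole of $M$:

{\rm (1)} $p$, $\omega$ and $k$ are basic;

{\rm (2)} $\dif a=0$ and, for any local choice of $h$ with $a=0$, the function
$k$ is constant and there is a constant $v\neq0$ such that $p'=v\omega$ and
$\omega'=vp$.
\end{prop}

\begin{proof}
Assertion (1) and the condition $\dif a=0$ do not depend on $h$. If $\dif a=0$,
the local metrics with $a=0$ are analytic and unique up to constant factors. So,
by Lemma \ref{lem:analytic}, it is enough to prove that (1) or (2) holds on some
non-empty open set. We may thus assume that $P$ and $Q$ have no zeros and that
the fibres are connected.

\smallskip
\emph{Step 1: normalisation.}
The eigenvalues of $P\odot Q$ are $0$ and $\frac12(\ip{P}{Q}\pm|P||Q|)$. By
\eqref{e:E2}, $\psi$ is therefore the middle eigenvalue of $r^{D^N}$. Hence
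$\psi$, $P\odot Q$ and $|P||Q|$ are basic. Rescale $h$ so that $|P||Q|=1$, and
write
\[
P=\mu\alpha,\qquad Q=\mu^{-1}\beta,\qquad \mu>0,\quad|\alpha|=|\beta|=1 .
\]
The product $\alpha\odot\beta$ determines the pair $(\alpha,\beta)$ up to
finitely many choices, so $\alpha$ and $\beta$ are basic by continuity. Set
\[
v=(\log\mu)',\qquad \sigma=\dH\log\mu+\omega .
\]
Then $p'=v\omega$ and $\omega'=vp$, and \eqref{e:comm} gives
\begin{equation} \label{e:sigma}
\sigma'=\dH v-va .
\end{equation}

\smallskip
\emph{Step 2: a quaternionic form of the equations.}
From \eqref{e:Bianchi}, \eqref{e:E1} and the definition of $\chi$ we have
\begin{align*}
\curl P&=P'+p\times\omega+K-F, & \delta P&=\chi-\ip{\omega}{P},\\
\curl Q&=-Q'-p\times\omega-K-F, & \delta Q&=\chi+\ip{\omega}{Q}.
\end{align*}
Since $\omega\times P=\omega\times Q=-p\times\omega$, these are equivalent to
\begin{equation} \label{e:ab}
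\begin{aligned}
\mu(\curl\alpha+\sigma\times\alpha-v\alpha)&=K-F, &
\mu(\delta\alpha+\ip{\sigma}{\alpha})&=\chi,\\
\mu^{-1}(\curl\beta-\sigma\times\beta-v\beta)&=-K-F, &
\mu^{-1}(\delta\beta-\ip{\sigma}{\beta})&=\chi .
\end{aligned}
\end{equation}
Regard $\R\oplus\Hor$ as a bundle of quaternion algebras, with
$xy=-\ip{x}{y}+x\times y$ for $x,y\in\Hor$; thus $\alpha^2=\beta^2=-1$. Put
\[
S=\sigma-v,\qquad T=K-\chi,
\]
and define basic sections $S_\pm$ by $S_+\alpha=\delta\alpha-\curl\alpha$ and
$\beta S_-=-\delta\beta-\curl\beta$. Then \eqref{e:ab} says that
\begin{equation} \label{e:quat}
\mu(S-S_+)\alpha=T-F,\qquad \mu^{-1}\beta(S-S_-)=-T-F .
\end{equation}
Eliminating first $T$ and then $S$, we obtain
\begin{align}
\mu S\alpha+\mu^{-1}\beta S&=\mu S_+\alpha+\mu^{-1}\beta S_--2F, \label{e:S}\\
\mu\beta(T+F)+\mu^{-1}(T-F)\alpha&=S_+-S_- . \label{e:T}
\end{align}

\smallskip
\emph{Step 3: two quadratic equations for $k$.}
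Applying \eqref{e:comm} to $k$ gives
\begin{equation} \label{e:K}
\curl K=-\ell\omega-K\times a-2kF,\qquad K'=\dH\ell-\ell(2a+p).
\end{equation}
Now $\ell=2k^2+\chi-\psi$, so
$\dH\ell-2\ell a=2kK+\dH(\chi-\psi)-2(\chi-\psi)a$. Therefore
\begin{equation} \label{e:Y}
\ell\omega+2kF=Y_1,\qquad \ell p-2kK=Y_2,
\end{equation}
where
\[
Y_1=-\curl K-K\times a,\qquad Y_2=\dH(\chi-\psi)-2(\chi-\psi)a-K' .
\]
Take the inner product of $Y_2+Y_1$ with $\mu^{-1}\alpha$, and of $Y_2-Y_1$ with
$\mu\beta$. Using \eqref{e:ab}, we get
\begin{equation} \label{e:quadratic}
2k^2+2(v-v_+)k=Z_+,\qquad 2k^2-2(v-v_-)k=Z_- .
\end{equation}
Here $v_+=\ip{\curl\alpha}{\alpha}$ and $v_-=\ip{\curl\beta}{\beta}$ are basic,
and
\[
Z_+=\mu^{-1}\ip{Y_2+Y_1}{\alpha}+\psi-\chi,\qquad
Z_-=\mu\ip{Y_2-Y_1}{\beta}+\psi-\chi .
\]

Suppose that $v\equiv0$. Then $p$ and $\omega$ are basic. Hence so are $\chi$,
$K$ (by \eqref{e:E1}) and $Z_+$. By \eqref{e:quadratic}, $k$ takes at most two
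values on each fibre. So $k$ is basic, and (1) holds.

\smallskip
\emph{Step 4: rationality.}
We may now assume that $v$ has no zeros, and that $(\varphi,\mu)$ identifies our
open set with $W\times I$, where $W\subseteq N$ is open and $I$ is an interval.
In these coordinates
\begin{equation} \label{e:coords}
f'=v\,\mu\partial_\mu f,\qquad \dH f=\dif_Wf+(\sigma-\omega)\,\mu\partial_\mu f,
\end{equation}
and $\omega=\frac12(\mu\alpha-\mu^{-1}\beta)$.

Apply $G\mapsto\mu G\alpha-\mu^{-1}\beta G$ to \eqref{e:S}, and
$G\mapsto\mu\beta G-\mu^{-1}G\alpha$ to \eqref{e:T}. The terms in $S$ and in $T$
become $(\mu^{-2}-\mu^2)S$ and $(\mu^{-2}-\mu^2)T$. It follows that
$(\mu^4-1)S$ and $(\mu^4-1)T$ are polynomials in $\mu$ of degree at most four,
with coefficients smooth on $W$. For each $x\in W$ we let $\mu$ range over the
Riemann sphere. Then \emph{$S$ and $T$ are finite at $0$ and $\infty$, and their
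only possible poles are simple poles at the fourth roots of unity.}

By \eqref{e:coords}, $Z_\pm$ are also rational in $\mu$, with poles only at $0$,
$\infty$ and the fourth roots of unity. At such a root $\zeta$ their poles have
order at most three. Moreover, if $S$ and $T$ are regular at $\zeta$ for all $x$
in an open subset of $W$, then so are $Z_\pm$.

\smallskip
\emph{Step 5: $T$ is basic, after shrinking $W$ and $I$.}
Suppose first that $2v\equiv v_++v_-$. Then $v$ is basic and, by
\eqref{e:sigma}, $\mu\partial_\mu\sigma$ does not depend on $\mu$. As $\sigma$ is
rational and $\log\mu$ is not, $\partial_\mu\sigma=0$. Thus $S$ is basic. Since
$T=F+\mu(S-S_+)\alpha$ is finite at $\infty$, we get $T=F$, which is basic.

Otherwise we may assume that $2v-v_+-v_-$ has no zeros on $W\times I$.
Subtracting the equations \eqref{e:quadratic} shows that $k$ is rational in $\mu$
for each $x$. By the first of them, $k$ has no poles other than $0$, $\infty$ and
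the fourth roots of unity. It also shows that a pole at a root of unity is
simple: if it had order $j\geq2$, then $k^2$ would have a pole of order
$2j>\max(j+1,3)$. Next, the definitions of $\psi$ and $K$ give
\begin{equation} \label{e:Riccati}
\begin{aligned}
2v\,\mu\partial_\mu k&=2k^2+\chi-\psi,\\
2(\sigma-\omega)\,\mu\partial_\mu k&=K+2ka-2\,\dif_Wk .
\end{aligned}
\end{equation}
If $k$ had a pole of order $j\geq1$ at $0$ or $\infty$, then the two sides of the
first equation would have poles of order at most $j$ and exactly $2j$. Hence
\[
k=k_0+\sum_{\zeta^4=1}\frac{k_\zeta}{\mu-\zeta}\;.
\]
The coefficients are smooth on $W$, being fixed linear combinations of the values
of $k$ at five chosen points of $I$.

Fix $\zeta$, and suppose that the open set $W_\zeta=\{k_\zeta\neq0\}$ is
non-empty. Over $W_\zeta$ the function $\mu\partial_\mu k$ has a double pole at
$\zeta$, while the right hand sides of \eqref{e:Riccati} have at most double
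poles. So $v$ and $\sigma$ are regular at $\zeta$ over $W_\zeta$. The same is
then true of $T$ by \eqref{e:quat}, of $Z_+$ by Step 4, and of $k$ by
\eqref{e:quadratic}. This is a contradiction. Therefore $k=k_0$ is basic, and so
are $K$ and $\chi=\psi-2k^2$. Again $T$ is basic.

\smallskip
\emph{Step 6: conclusion.}
Comparing powers of $\mu$ in \eqref{e:T} gives $T+F=T-F=0$. Thus $F=0$, $K=0$
and, by \eqref{e:quat}, $S=S_+$. So $v$ and $\sigma$ are basic, and
\eqref{e:sigma} gives $\dif v=va$. By \eqref{e:K} we have $\ell\omega=0$. As
$\omega\neq0$ for $\mu\neq1$, it follows that $\ell=0$, and so $\dif k=ka$. Under
a change of $h$, the factor $v$ in $p'=v\omega$, $\omega'=vp$ transforms in the
same way as $k$. Hence both are constant when $a=0$, and (2) holds.
\end{proof}

Before proving the theorems we record the integrability conditions of
\eqref{e:Bel}. For any one-forms $A,B,C$ on $(N^3,h)$, set
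\begin{gather*}
\Phi_A=\dif A+2B\wedge A+2*A,\qquad \Phi_C=\dif C-2B\wedge C+2*C,\\
\Phi_B=\dif B-4A\wedge C,\\
\varepsilon_A=\dv A+2\ip{B}{A},\qquad \varepsilon_C=\dv C-2\ip{B}{C}.
\end{gather*}
Exterior differentiation gives
\begin{equation} \label{e:identities}
\begin{aligned}
\dif\Phi_A&=-2B\wedge\Phi_A+2\,\Phi_B\wedge A+2\varepsilon_A\vol_h,\\
\dif\Phi_C&=2B\wedge\Phi_C-2\,\Phi_B\wedge C+2\varepsilon_C\vol_h,\\
\dif\Phi_B&=4A\wedge\Phi_C-4\,\Phi_A\wedge C .
\end{aligned}
\end{equation}
In particular, \eqref{e:Bel} implies that $\varepsilon_A=\varepsilon_C=0$.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Here $U=\rho\,\partial_\rho$. Differentiating $\xi$, we find
$b=2(\rho^2C-\rho^{-2}A)=2q$ and
\begin{equation} \label{e:omega}
*\omega=\rho^{-2}(\dif A+2B\wedge A)+(\dif B-4A\wedge C)
+\rho^2(\dif C-2B\wedge C).
\end{equation}
By Theorem \ref{thm:LP} the projection is a harmonic morphism onto $(N,h)$, with
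$a=0$ and $p=b$. Also $F=K=0$, $\ell=0$ and $p''=4p$. By \eqref{e:omega}, the
equations \eqref{e:Bel} are equivalent to
\begin{equation} \label{e:omega2}
\omega=-\tfrac12p'=-2(\rho^{-2}A+\rho^2C).
\end{equation}

(a) Assume \eqref{e:Bel}. Then $\dH\log\rho=\frac12\omega-B$. Taking the curl and
using \eqref{e:comm}, we get
\[
\curl\omega=8A\times C-2\omega=p\times\omega+p',
\]
which is \eqref{e:E1}. Since $\varepsilon_A=\varepsilon_C=0$, we also have
\begin{align*}
\dv p&=2(\rho^2\dv C-\rho^{-2}\dv A)+\ip{p'}{\dH\log\rho}\\
&=-2\ip{B}{\omega}-2\ip{\omega}{\tfrac12\omega-B}=-|\omega|^2 .
\end{align*}
So $\chi=0$ and $\psi=2k^2$. Finally $P=-4\rho^{-2}A$ and $Q=4\rho^2C$, so
\eqref{e:E2} is exactly \eqref{e:Ric}. By Proposition \ref{prop:Ricci},
\emph{when \eqref{e:Bel} holds, $(g,\gamma)$ is Einstein--Weyl if and only if
\eqref{e:Ric} holds}, and it is then scalar-flat.

(b) By the last statement it suffices to prove \eqref{e:Bel}. Note that
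$p'\not\equiv0$. If $P\not\equiv0$ and $Q\not\equiv0$, then assertion (2) of
Proposition \ref{prop:key} holds, and $p''=4p$ gives $v=\pm2$. For one
orientation of $N$ we have $v=-2$, which gives \eqref{e:omega2}.

Otherwise $\omega=p$ for one orientation. By \eqref{e:omega}, this means that
\eqref{e:Bel} holds with the sign of $*C$ reversed. Then $A\wedge C$ is exact,
and $0=\dif(A\wedge C)=-4\ip{A}{C}\vol_h$. The hypothesis now forces $C\equiv0$,
and so \eqref{e:Bel} holds.

(c) By \eqref{e:Faraday},
\[
\dif\gamma=2(1-k)\rho^{-2}(\xi\wedge A+*A)+2(1+k)\rho^2(\xi\wedge C-*C).
\]
The first term is self-dual and the second is anti-self-dual, so
$\dif\gamma\not\equiv0$. Calderbank \cite{CalF} proved that an Einstein--Weyl
four-manifold with self-dual Weyl curvature has self-dual Faraday form. By (a),
both $k$ and $-k$ give Einstein--Weyl connections on the conformal class of $g$.
If $g$ were self-dual we should therefore have $(1+k)C=(1-k)C=0$, that is,
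$C\equiv0$. Likewise, if $g$ were anti-self-dual we should have $A\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charact}]
Suppose first that $P\equiv0$ or $Q\equiv0$, and orient $N$ so that $p=\omega$.
Then \eqref{e:Bianchi}, \eqref{e:E1} and \eqref{e:E2} give
\[
\chi=0,\qquad K=-F,\qquad r^{D^N}=\psi h,\qquad \ell=2k^2-\psi .
\]
In particular $\psi$ and $K$ are basic. Hence $\ell'=2k\ell$ and, by the second
identity of \eqref{e:K} (which uses only \eqref{e:comm}), $\dH\ell=2\ell q$. Thus
$\dif\ell=2\ell\gamma$, and $\ell$ is either identically zero or nowhere zero.

If $\ell\equiv0$, then $k$ is basic and \eqref{e:GT} holds. Moreover
$\dif\xi+a\wedge\xi=\xi\wedge p+*p$ is self-dual. This is case (iii).

If $\ell$ has no zeros, then $t=k$ is a local coordinate on the fibres. Put
$w=k'=t^2-\frac12\psi$. Then $2\gamma=\dif\log|w|$, so $D^M$ is the Levi-Civita
connection of $|w|g$. The equation $K=-F$ reads $w\xi=\dif t-ta+\frac12F$, so
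$|w|g$ is the metric \eqref{e:HL}. This is case (ii).

It remains to consider the two assertions of Proposition \ref{prop:key}. If (1)
holds, then $b$ is basic and, by \eqref{e:Bianchi}, closed. Write $b=\dif f$
locally, with $f$ basic. The vector field $V=e^{-f}U$ satisfies
$\mathcal{L}_V\xi=e^{-f}b+\dif(e^{-f})=0$. It therefore preserves $g$ and
$\gamma$, and (i) holds.

If (2) holds, choose locally $h$ and the orientation of $N$ so that $a=0$ and
$v=-2$. Then $P'=-2P$ and $Q'=2Q$. Take a positive local function $\rho$ with
$\rho'=\rho$, and set
\[
A=-\tfrac14\rho^2P,\qquad C=\tfrac14\rho^{-2}Q,\qquad
B=\tfrac12\omega-\dH\log\rho .
\]
Clearly $A$ and $C$ are basic, and $B'=\frac12\omega'+p=0$ by \eqref{e:comm}.
With these definitions $g$ and $\gamma$ are given by \eqref{e:construction}, and
\eqref{e:omega2} holds. So \eqref{e:Bel} holds and, by part (a) of the previous
proof, so does \eqref{e:Ric}. By Lemma \ref{lem:analytic}, neither $A$ nor $C$
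vanishes on an open set. This is case (iv).
\end{proof}

Case (iv) does not overlap with the others. Indeed, (i) implies $p'=0$, and
(ii) and (iii) imply $P\odot Q=0$; both of these fail in case (iv).

\begin{proof}[Proof of Corollary \ref{cor:Einstein}]
For a horizontally conformal submersion write $g_0=ug$, so that
$2\gamma=\dif\log u$, and let $\theta=u\xi$. Then $g_0=uh+u^{-1}\theta^2$ and
\[
\dif\theta=(2q-b)\wedge\theta+u*\omega .
\]
Choose a local function $t$ with $t'=u$. The horizontal form
$A=\theta-\dif t+ta$ satisfies $A'=u(a-2q+b)$. By Theorem \ref{thm:LP}, this
proves that the two hypotheses are equivalent.

Now apply Theorem \ref{thm:charact}. Case (iv) is excluded by Theorem
\ref{thm:construction}(c). A conformal vector field which preserves the
Levi-Civita connection is homothetic, so cases (i) and (ii) give the first two
assertions. In case (iii), $k$ is basic and $u'=2ku$, so $u_0=u-2kt$ is basic.
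Since $\dH t=ta-A$, we have
\begin{align*}
up&=\dH u-2ua=tK+\dif u_0-2u_0a-2kA,\\
u*\omega&=\dif\theta-a\wedge\theta=-t*F+\dif A-a\wedge A .
\end{align*}
As $K=-F$, the equation $p=\omega$ is \eqref{e:affmono}.
\end{proof}

\begin{rem} \label{rem:PW}
Let $a=0$ in Corollary \ref{cor:Einstein}. In case (ii), $\psi$ is constant and
\eqref{e:HL} is a warped product. In case (iii), $k$ is constant. If $k=0$ we
have the Gibbons--Hawking ansatz. If $k\neq0$ we may normalise to $k=1$, $u_0=0$
and put $\rho^2=2t$, which gives the Beltrami fields ansatz. In case (i),
$p,\omega,k$ are basic, and \eqref{e:Faraday} gives $k\omega=0$ and $\dif k=kp$.
So either $k\equiv0$ and the vector field is Killing, or $k$ has no zeros. In the
latter event $\omega=0$, then $\dif k=0$ by \eqref{e:E1}, so $p=0$ and we are in
case (iii). This recovers the three types of \cite[Theorem 1.5]{PW}.
\end{rem}

On a compact domain only the first type survives.

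\begin{cor}
If $M$ is compact in Theorem \ref{thm:charact}, then assertion {\rm (i)} holds.
\end{cor}

\begin{proof}
Fix a global $h$; the integral curves of $U$ are then periodic. Case (ii) is
impossible, as $k'$ has no zeros there. So is case (iv), where $P\not\equiv0$ and
$P'=vP$ with $v$ nowhere zero. In case (iii) we have $\Lambda=0$, so
\eqref{e:Proca} and integration by parts give $\dif\gamma=0$. By
\eqref{e:Faraday}, $p'+2kp=-F$, with $k$ and $F$ basic. The periodic solutions of
such an equation are constant. Hence $p=\omega$ and $k$ are basic, and (i)
follows as before.
\end{proof}

\section{Solving the coupled Beltrami fields equations}

We show that the restrictions of $h$, $A$ and $C$ to a surface can be prescribed
freely. The method is the usual one for the Cauchy problem in general relativity.

\begin{prop} \label{prop:solv}
Let $k\in\R$. Let $h_0$ be a metric and $A_0,C_0$ one-forms on a surface
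$\Sigma$, all real-analytic, and let $o\in\Sigma$. Then \eqref{e:Bel} and
\eqref{e:Ric} have a real-analytic solution near $(0,o)$ in $\R\times\Sigma$ such
that $h,A,C$ pull back to $h_0,A_0,C_0$ on $\{0\}\times\Sigma$.
\end{prop}

\begin{proof}
We look for a solution with $h=\dif r^2+h_r$ and $B(\partial_r)=0$. Put
\[
\mathcal{E}=\Ric_h-2k^2h+8A\odot C,\qquad
\mathcal{G}=\mathcal{E}-\tfrac12(\tr\mathcal{E})h .
\]
Consider the equations
\begin{equation} \label{e:evol}
\iota_{\partial_r}\Phi_A=\iota_{\partial_r}\Phi_B=\iota_{\partial_r}\Phi_C=0,
\qquad \varepsilon_A=\varepsilon_C=0,\qquad
\mathcal{E}|_{T\Sigma\otimes T\Sigma}=0 .
\end{equation}
They can be solved for $\partial_rA$, $\partial_rB$, $\partial_rC$ and
$\partial_r^2h_r$, and form a Cauchy--Kovalevskaya system.

We choose the remaining data at $r=0$ as follows. Let $B$ be an analytic
primitive of $4A_0\wedge C_0$. Define $A(\partial_r)$ and $C(\partial_r)$ by
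requiring that $\Phi_A$ and $\Phi_C$ pull back to zero on $\Sigma$. Finally,
choose $L=\frac12\partial_rh_r$ so that $\mathcal{G}(\partial_r,\cdot)=0$ on
$\Sigma$. By the Gauss and Codazzi equations, this amounts to prescribing
\[
L_{11}L_{22}-L_{12}^2,\qquad \nabla_1L_{12}-\nabla_2L_{11},\qquad
\nabla_1L_{22}-\nabla_2L_{12}
\]
as given analytic functions of coordinates $(x^1,x^2)$ centred at $o$. Where
$L_{22}\neq0$, the first condition determines $L_{11}$. The other two are then a
Cauchy--Kovalevskaya system for $L_{12},L_{22}$, which we solve with $L_{12}=0$
and $L_{22}=1$ on $x^1=0$.

Let $(h,A,B,C)$ be the analytic solution of \eqref{e:evol} with these data. Each
of $\Phi_A,\Phi_B,\Phi_C$ is a multiple of $\dif x^1\wedge\dif x^2$. By
\eqref{e:identities}, the three coefficients satisfy a homogeneous linear system
of ordinary differential equations in $r$. They vanish at $r=0$, so
\eqref{e:Bel} holds.

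Next, we have the identity
\[
\dv\bigl(2A\odot C-\ip{A}{C}h\bigr)
=(\dv A)C+(\dv C)A+(\curl A)\times C+(\curl C)\times A .
\]
Substitute $\curl A=-2B\times A-2A$, $\curl C=2B\times C-2C$ and
$\varepsilon_A=\varepsilon_C=0$. On expanding the triple products, the right hand
side vanishes. With the contracted Bianchi identity, this gives
$\dv\mathcal{G}=0$. By \eqref{e:evol}, the tangential part of $\mathcal{G}$ is
$-\mathcal{G}(\partial_r,\partial_r)h_r$. Hence $\dv\mathcal{G}=0$ is a
homogeneous linear Cauchy--Kovalevskaya system for
$\mathcal{G}(\partial_r,\cdot)$, with zero initial data. Thus $\mathcal{G}=0$,
which is \eqref{e:Ric}.
\end{proof}

Any choice of non-zero $A_0$ and $C_0$ therefore gives a harmonic morphism of
type (iv). If $A_0\wedge C_0\neq0$ at $o$, then near that point $B$ is not closed
and $\Ric_h$ has three distinct eigenvalues.

\begin{exm}
For any negative numbers $\lambda_1,\lambda_2,\lambda_3$ there is a left
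invariant metric $h$ on $S^3$ with a positive orthonormal left invariant coframe
such that $\dif e^j=\lambda_j*e^j$. Its Ricci tensor is diagonal, with
eigenvalues $\frac12\bigl(\lambda_1^2-(\lambda_2-\lambda_3)^2\bigr)$ and its
cyclic permutations \cite{Mil}.

1) Let $\lambda_1=\lambda_2=-(1+k^2)$ and $\lambda_3=-2$. The Ricci eigenvalues
are $2k^2,2k^2,2$, and
\[
A=e^3,\qquad B=0,\qquad C=\tfrac14(k^2-1)e^3
\]
solve \eqref{e:Bel} and \eqref{e:Ric}. For $k=1$ this is the Eguchi--Hanson
example of \cite{PW}. These structures are $\mathrm{U}(2)$-invariant, a class
studied in \cite{Bon}, and we do not claim that they are new.

2) Let $\lambda_1=-2+\frac23\sqrt2$, $\lambda_2=-2-\frac23\sqrt2$ and
$\lambda_3=-\frac83$. The Ricci eigenvalues are $\frac19(16-8\sqrt2)$,
$\frac19(16+8\sqrt2)$ and $\frac{16}9$. Then
\[
A=e^1+e^2,\qquad B=\tfrac{\sqrt2}{3}\,e^3,\qquad
C=\tfrac{\sqrt2}{9}(e^1-e^2),\qquad k^2=\tfrac89
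\]
is a global solution of \eqref{e:Bel} and \eqref{e:Ric} for which $A\wedge C$ has
no zeros.
\end{exm}

\end{document}
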